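# Ordered crossings and the discriminant of a Lagrangian torus

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Setting. 3. The quadratic form. 4. Ordered crossings. 5. The discriminant and disks through three points. 6. An example. Appendix A. Orientations.

## 1. Introduction

This paper concerns holomorphic disks through three points of a Lagrangian torus. Let $L$ be such a torus in a symplectic $4$-manifold $(M,\omega)$. Choose distinct points $P,Q,R\in L$ and a generic compatible almost complex structure $J$. Write $n_{PQR}$ for the signed number of $J$-holomorphic disks of Maslov index $4$ whose boundary visits $P,Q,R$ in this cyclic order.

*Problem.* Compute $n_{PQR}$ from the disks of Maslov index $2$.

### 1.1. An enumerative identity

Throughout, $L$ is monotone and carries an orientation and a spin structure. Biran and Cornea [BC4] solved the problem when the Floer homology of $L$ is non-zero. Complete the three points to a triangle. Let $n_P$ be the intersection number of the edge $\overrightarrow{QR}$ with the boundaries of the Maslov $2$ disks through $P$, and define $n_Q,n_R$ cyclically. Their formula is

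$$\Delta=4n_{PQR}+n_P^2+n_Q^2+n_R^2-2n_Pn_Q-2n_Qn_R-2n_Rn_P. \tag{1}$$

Here $\Delta$ is the discriminant of a quadratic form determined by the quantum product of $L$, so it depends neither on the triangle nor on $J$. Their theorem also allows the disks to be weighted by a character of their homology classes. We give an elementary proof of (1) in this generality (Theorem 5.1.1).

### 1.2. Formula (1): the proof and its antecedents

The proof in [BC4, §6.2] expands the quantum square of a point in two ways. It rests on the associativity of the quantum product with signs, on comparison maps between pearl complexes, and on signed counts of several kinds of pearly trees for Morse functions fitted to the triangle. None of this is needed here. Our argument has three steps.

- Draw two circles meeting only at $Q$. The number of times a family of paths sweeps across $Q$ can be read off its first and last paths, by counting crossings with the two circles *in order*.
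- The Maslov $4$ disks through $P$ and $R$ form a $1$-manifold whose ends are pairs of Maslov $2$ disks. Hence $n_{PQR}$ is a finite sum over the points where the boundaries of such pairs cross.
- Up to the term $n_Pn_R$, this sum is the intersection number of two $1$-cycles on $L$, and hence a $2\times2$ determinant.

The quantum product enters only when the resulting constant is recognized as $\Delta$, and only its definition is used.

Versions of (1) modulo $2$ go back to [BC1, BC2], and a related discriminant is studied by Floer-theoretic methods in [BM]. Several of our tools are borrowed. Treating a moduli space of disks as a family of curves in an aspherical Lagrangian is an idea of Fukaya [Fu]. Ordered crossing numbers are coefficients of the Magnus expansion, or discrete versions of Chen's iterated integrals [Ch]. Joining two loops at their intersection points is the operation of Turaev [Tu] and Goldman [Go]. Degenerations of disks in dimension four were analysed by Welschinger [We] for a different count. The separate theorem of [BC4, §6.1] on splitting polynomials in arbitrary dimension is not discussed here.

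### 1.3. Structure of the paper

In §2 we state the standard facts about holomorphic disks that we use, and §3 expresses $\Delta$ through Maslov $2$ disks. Ordered crossings are introduced in §4. The theorem is proved in §5 and illustrated in §6. One orientation sign has to be computed, and this is done in Appendix A.

## 2. Setting

The manifold $M$ is tame, and almost complex structures are compatible and geometrically bounded. Let $H_2^D\subset H_2(M,L)$ be the group of disk classes. Monotonicity means that $\omega$ is a positive multiple of the Maslov index $\mu$ on $H_2^D$. Since $L$ is oriented, every non-constant holomorphic disk or sphere has $\mu\ge2$, where $\mu=2c_1$ for spheres. We fix a homomorphism $\rho:H_2^D\to\mathbb C^*$.

The sign of a crossing of two curves $c,c'$ in $L$ is that of $\det(\dot c,\dot c')$, and $c\cdot c'$ is the sum of these signs. Crossings are always counted as pairs of parameter values.

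### 2.1. Holomorphic disks

Let $\widetilde{\mathcal M}(B)$ be the space of parametrized $J$-holomorphic disks $u:(D,\partial D)\to(M,L)$ in the class $B$, oriented as in [FOOO, Ch. 8]. Put $G=\operatorname{Aut}(D)$. A disk is *simple* if it has an open dense set of injective points. We use three standard results.

**Decomposition** ([La]; see [BC3, Theorem 3.3.1]). For a non-constant disk $u$ there is a finite graph in $D$, containing $\partial D$, with the following property. On each face, $u$ covers a simple disk $v_i$ with some degree $m_i\geq1$, the boundary of the face going to the boundary of $v_i$. Moreover $[u]=\sum m_i[v_i]$. In particular, Maslov $2$ disks are simple.

**Transversality** ([MS], [BC1, §3]). For generic $J$, the simple disks in $\widetilde{\mathcal M}(B)$ form a manifold of dimension $\mu(B)+2$, and evaluation at distinct marked points is transverse to any constraints fixed in advance. The analogous statements hold for simple spheres, and for pairs of simple disks neither of whose images contains the other.

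**Compactness and gluing** ([Fr], [BC1, §4], [FOOO]). A sequence of disks of bounded area has a subsequence converging to a stable map. Consider a one-dimensional moduli space defined by point constraints. A pair of regular disks joined at a boundary point, and cut out transversely by these constraints and the matching condition, is the limit of exactly one end of that space.

Fix $P,Q,R$ and take $J$ generic. Then the following hold.

- **(a)** A Maslov $2$ disk with one of $P,Q,R$ on its boundary misses the other two points. A sphere with $c_1=1$ misses all three.
- **(b)** The boundaries of the Maslov $2$ disks through $P$ are transverse to those of the Maslov $2$ disks through $R$.

Indeed, the configurations excluded in (a) have negative expected dimension. By (a), neither disk of a pair in (b) has its image contained in that of the other, so transversality applies to the pair.

### 2.2. Disks of Maslov index 2

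Let $\mu(B)=2$, and consider
$$ev:(\widetilde{\mathcal M}(B)\times\partial D)/G\to L,\qquad [u,z]\mapsto u(z).$$
Disks in the class $B$ can degenerate only to a constant disk with a sphere of Chern number $1$ attached. In that case their boundaries shrink to a point, which by (a) is not $P$, $Q$ or $R$. If $\partial B\neq0$ this cannot happen, even in a family of almost complex structures. So for such $B$ the map $ev$ has a degree $\nu(B)$ independent of $J$.

Let $x\in\{P,Q,R\}$. Each of the finitely many $[u,z]\in ev^{-1}(x)$, for all $B$ with $\mu(B)=2$, gives a loop $\gamma(s)=u(e^{2\pi is}z)$ based at $x$. Let $\varepsilon_\gamma=\pm1$ be the local degree of $ev$ there, and put $w_\gamma=\varepsilon_\gamma\,\rho([u])$. We write $\Gamma_x$ both for this set of loops and for the $1$-cycle $\sum w_\gamma\gamma$.

The class $[\Gamma_x]=\sum_B\nu(B)\rho(B)\,\partial B$ is independent of $x$ and $J$. So is the symmetric form on $H_1(L)$ given by

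$$H(C,C')=\sum_{\gamma\in\Gamma_x}w_\gamma\,(\gamma\cdot C)(\gamma\cdot C')=\sum_B\nu(B)\rho(B)\,(\partial B\cdot C)(\partial B\cdot C').$$

## 3. The quadratic form

### 3.1. The discriminant

Let $QH(L;\rho)$ be the homology of the pearl complex [BC3, BC4] over $\mathbb C[t,t^{-1}]$, with a disk of class $B$ weighted by $\rho(B)t^{\mu(B)/2}$. **From now on we assume $QH(L;\rho)\ne0$.** This holds for every $\rho$ in the wide varieties of [BC4].

For $C,C'\in H_1(L)$ write $C*C'+C'*C=\varphi(C,C')[L]t$, where $*$ is the quantum product. By definition, $\Delta=-\det\varphi$, computed in a basis of $H_1(L;\mathbb Z)$.

**Proposition 3.1.1.** *The cycles $\Gamma_x$ are null-homologous, and $\varphi=\pm H$. Hence, for any basis $a,b$ of $H_1(L;\mathbb Z)$,*
$$\Delta=H(a,b)^2-H(a,a)H(b,b). \tag{2}$$

*Proof.* Take a perfect Morse function with maximum at $P$, and identify each saddle with its unstable circle. The maximum represents the unit $[L]$, and its stable manifold is the single point $P$. A pearly trajectory from a saddle $C$ to the maximum is therefore a Maslov $2$ disk through $P$ whose boundary crosses $C$. Thus $dC=\pm(\Gamma_P\cdot C)Pt$. The unit is not a boundary, so $\Gamma_P\cdot C=0$ for both saddles, and $[\Gamma_P]=0$.

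Now let $C,C'$ be saddles of two further perfect Morse functions in general position. The coefficient of $Pt$ in $C*C'$ counts Y-shaped trees containing one Maslov $2$ disk. This disk passes through $P$, because $P\notin C\cup C'$. There are two possibilities. Either the disk is the vertex of the tree, and its boundary meets $P,C,C'$ in a prescribed cyclic order. Or it lies on the outgoing edge, and is reached by a flow line from a point of $C\cap C'$.

Exchanging $C$ and $C'$ reverses the sign of each point of $C\cap C'$. So in $C*C'+C'*C$ the trees of the second kind cancel, as do the classical terms. The trees of the first kind occur in both cyclic orders and add up to $\pm H(C,C')$. The sign depends only on conventions, and it does not affect a $2\times2$ determinant. ∎

**Remark 3.1.2.** This proposition is well known. It says that $\rho$ is a critical point of the superpotential and that $\varphi$ is its Hessian, up to sign; see [CO], [Cho2] and [BC4, §3.3]. Quantum homology will not appear again.

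## 4. Ordered crossings

Identify $L$ with $\mathbb R^2/\mathbb Z^2$, preserving orientation. Let $a_y$ and $b_y$ be the horizontal and vertical circles through $y$, so that $a_y\cdot b_y=1$. We abbreviate $a=a_Q$ and $b=b_Q$.

We choose the identification generically. Then the six circles through $P,Q,R$ are distinct. Also, $a$ and $b$ are transverse to the loops of $\Gamma_P$ and $\Gamma_R$, and they avoid the points where $\Gamma_P$ meets $\Gamma_R$.

### 4.1. Sweeping across a point

Let $c$ be a path that avoids $y$, is transverse to $a_y$ and $b_y$, and has its endpoints off these circles. Define $\langle a_y,b_y\rangle_c$ to be the number of pairs consisting of a crossing of $c$ with $a_y$ and a *later* crossing of $c$ with $b_y$. Each pair is counted with the product of its two signs. Define $\langle b_y,a_y\rangle_c$ likewise. Directly from the definition,

$$\langle a_y,b_y\rangle_{cc'}=\langle a_y,b_y\rangle_c+(c\cdot a_y)(c'\cdot b_y)+\langle a_y,b_y\rangle_{c'}, \tag{3}$$

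$$\langle a_y,b_y\rangle_c+\langle b_y,a_y\rangle_c=(c\cdot a_y)(c\cdot b_y). \tag{4}$$

**Lemma 4.1.1.** *Let $c_r$ be a homotopy of paths whose endpoints stay off $a_y\cup b_y$. Then $\langle a_y,b_y\rangle_{c_r}$ changes only when $c_r$ passes through $y$. It jumps by $+1$ when $y$ goes from the right of the path to its left. Equivalently, it jumps by the local degree of $(r,s)\mapsto c_r(s)$ at $y$. The jump of $\langle b_y,a_y\rangle_{c_r}$ is the opposite.*

*Proof.* After a small perturbation of the homotopy, the sequence of crossings changes only by two moves.

1. Two consecutive crossings with the same circle, of opposite signs, are created or destroyed. Their contributions cancel.
2. The path passes through the intersection point of the two circles, and two consecutive crossings exchange their order.

For the second move, suppose the path heads north-east near $y$. The two signs then have product $-1$. The path meets $a_y$ first exactly when $y$ is on its right, so the jump is as stated. The other directions follow by rotating through right angles. Such a rotation replaces $\langle a_y,b_y\rangle$ by $-\langle b_y,a_y\rangle$, which has the same jumps by (4). ∎

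In particular, these numbers depend only on the homotopy class of $c$ in $L\setminus\{y\}$. So they are defined without assuming transversality.

### 4.2. Ordered crossings of Maslov 2 disks

For distinct $x,y\in\{P,Q,R\}$ put
$$k(x,y)=\sum_{\gamma\in\Gamma_x}w_\gamma\,\langle a_y,b_y\rangle_\gamma .$$
Since $\Gamma_x$ is null-homologous, its intersection number with a path $\overrightarrow{yz}$ depends only on the endpoints $y,z$.

**Lemma 4.2.1.** *If $\{x,y,z\}=\{P,Q,R\}$, then*
$$k(x,z)-k(x,y)=\Gamma_x\cdot\overrightarrow{yz}, \tag{5}$$
$$k(x,y)+k(y,x)=H(a,b). \tag{6}$$

*Proof.* For (5), move a point $q$ along a generic path from $y$ to $z$ and follow the sum $\sum_{\Gamma_x} w_\gamma\langle a_q,b_q\rangle_\gamma$. This amounts to translating the loops, so Lemma 4.1.1 applies. The sum jumps by $w_\gamma$ when $q$ crosses $\gamma$ from right to left, and these jumps add up to $\Gamma_x\cdot\overrightarrow{yz}$.

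The only other event is that $a_q$ or $b_q$ passes over the base point $x$. This has the effect of conjugating every loop by the same short path $\tau$. By (3), the sum changes by $(\tau\cdot a_q)(\Gamma_x\cdot b_q)-(\Gamma_x\cdot a_q)(\tau\cdot b_q)$, which is $0$.

For (6), consider the $1$-manifold of all unparametrized Maslov $2$ disks. Their boundaries form a family of free loops $\gamma_r$. Orient the $1$-manifold so that the signs $\varepsilon_\gamma$ are the local degrees of $(r,s)\mapsto\gamma_r(s)$. Let $N(r)$ be the signed number of quadruples of crossings of $\gamma_r$ with
$$a_x,\quad b_x,\quad b_y,\quad a_y,\qquad\text{in this cyclic order.}$$

The first move of Lemma 4.1.1 does not change $N$. The second move affects only quadruples that use both exchanged crossings, so the two circles involved must be neighbours in the cyclic list. Since $b_x\cap b_y=a_y\cap a_x=\emptyset$, this happens only at $x$ and at $y$.

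At $x$, the exchanged pair must be completed by a crossing with $b_y$ and a later crossing with $a_y$ along the loop based at $x$. So $N$ jumps by $\varepsilon_\gamma\langle b_y,a_y\rangle_\gamma$, where $\gamma\in\Gamma_x$. In the same way, at $y$ it jumps by $-\varepsilon_\gamma\langle a_x,b_x\rangle_\gamma$, where $\gamma\in\Gamma_y$.

Outside a compact set of parameters the loops are contractible in $L\setminus\{x,y\}$, by §2.2, and there $N=0$. Hence the jumps add up to zero on each component. Weighting the components by $\rho$, we get
$$\sum_{\gamma\in\Gamma_x}w_\gamma\langle b_y,a_y\rangle_\gamma=k(y,x).$$
By (4), the left side equals $H(a,b)-k(x,y)$. ∎

## 5. The discriminant and disks through three points

### 5.1. Triangles on the torus

For Maslov $4$ disks put $\mathbf e(u)=(u(1),u(e^{2\pi i/3}),u(e^{4\pi i/3}))\in L^3$. Let $n_{PQR}$ be the sum, over $u\in\mathbf e^{-1}(P,Q,R)$, of $\rho([u])$ times the local degree of $\mathbf e$ at $u$. Put
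$$n_P=\Gamma_P\cdot\overrightarrow{QR},\qquad n_Q=\Gamma_Q\cdot\overrightarrow{RP},\qquad n_R=\Gamma_R\cdot\overrightarrow{PQ}.$$

**Theorem 5.1.1** (Biran–Cornea). *Let $L\subset M^4$ be a monotone Lagrangian torus with $QH(L;\rho)\neq0$. For every triangle $PQR$ on $L$ and generic $J$,*
$$\Delta=4n_{PQR}+n_P^2+n_Q^2+n_R^2-2n_Pn_Q-2n_Qn_R-2n_Rn_P .$$

In §5.2 we write $n_{PQR}$ as a sum over pairs of Maslov $2$ disks, and in §5.3 we evaluate that sum.

### 5.2. Disks through two points

From now on $\gamma$ denotes a loop of $\Gamma_P$ and $\delta$ a loop of $\Gamma_R$. For a point $p$ of $\gamma$, let $\gamma_p^-$ and $\gamma_p^+$ be the parts of $\gamma$ before and after $p$, and similarly for $\delta$. A crossing $p$ of $\gamma$ with $\delta$ has a sign $\epsilon_p$. It determines a path $\gamma_p^-\delta_p^+$ from $P$ to $R$, which avoids $Q$ by (a).

**Proposition 5.2.1.** *We have*
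$$-n_{PQR}=\sum_{\gamma,\,\delta}\ \sum_{p\in\gamma\cap\delta}w_\gamma w_\delta\,\epsilon_p\,\langle a,b\rangle_{\gamma_p^-\delta_p^+}. \tag{7}$$

*Proof.* Let $\mathcal N$ be the space of Maslov $4$ disks with $u(1)=P$ and $u(-1)=R$, modulo the automorphisms fixing $\pm1$.

*These disks are simple.* Otherwise the decomposition of §2.1 produces either one Maslov $2$ disk covered twice, or two Maslov $2$ disks. In the first case that disk passes through both $P$ and $R$, contrary to (a). In the second case one disk passes through $P$ and the other through $R$. The two faces have an edge in common, so the two boundaries share an arc, contrary to (b). Thus $\mathcal N$ is a $1$-manifold.

*The ends of $\mathcal N$.* A stable limit has at most two non-constant components. If at most one of them is a disk, then its boundary contains both $P$ and $R$. By (a) it has Maslov index $4$, and no bubbling has occurred.

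Otherwise the limit has two Maslov $2$ disks, one through $P$ and one through $R$. There is no constant component, since by stability it would force $P=R$, or force one of the disks through both points. So the limit is a triple $(\gamma,\delta,p)$ with $p\in\gamma\cap\delta$.

By (b) and gluing, each such triple is the limit of exactly one end. Adding these triples makes $\mathcal N$ a compact $1$-manifold with boundary.

*The count.* Choose representatives continuously along $\mathcal N$, and let $c_u(s)=u(e^{\pi is})$, $0\le s\le1$, be the boundary arc from $P$ to $R$. The solutions of $c_u(s)=Q$ correspond to the disks counted by $n_{PQR}$. Orient $\mathcal N$ so that the local degrees of $(u,s)\mapsto c_u(s)$ are those of $\mathbf e$. The boundary point $(\gamma,\delta,p)$ then has sign $-\varepsilon_\gamma\varepsilon_\delta\epsilon_p$, by Appendix A.

At this boundary point the arcs converge, up to parametrization, to $\gamma_p^-\delta_p^+$, and the class of $u$ is the sum of the classes of the two disks. Apply Lemma 4.1.1 with $y=Q$ to each component of $\mathcal N$, and add the results with weights $\rho([u])$. This gives (7). ∎

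### 5.3. Two cycles and the proof of Theorem 5.1.1

Define locally constant functions, off $\Gamma_P$ and off $\Gamma_R$ respectively, by
$$f(q)=\Gamma_P\cdot\overrightarrow{Rq},\qquad g(q)=\Gamma_R\cdot\overrightarrow{Pq}.$$
Thus $f(Q)=-n_P$ and $g(Q)=n_R$. We use four $1$-chains with piecewise constant coefficients:

- $X$ consists of the loops $\gamma$, with coefficient $w_\gamma(\gamma_q^-\cdot a)$ at the point $q$;
- $Y$ consists of the loops $\delta$, with coefficient $w_\delta(\delta_q^+\cdot b)$ at the point $q$;
- $fa$ and $gb$ are the circles $a$ and $b$, with coefficients $f$ and $g$.

**Step 1: the sum (7) as an intersection number.** By (3),
$$\langle a,b\rangle_{\gamma_p^-\delta_p^+}=\langle a,b\rangle_{\gamma_p^-}+(\gamma_p^-\cdot a)(\delta_p^+\cdot b)+\langle a,b\rangle_{\delta_p^+}.$$
The middle term contributes $X\cdot Y$ to (7).

The first term is a sum over the crossings $q$ of $\gamma$ with $b$ that precede $p$, each counted with its sign times $\gamma_q^-\cdot a$. Fix $q$ and sum over $\delta$ and $p$ first. The sum of $w_\delta\epsilon_p$ over all $p$ after $q$ is $\gamma_q^+\cdot\Gamma_R=g(q)$. So the first term contributes $X\cdot gb$.

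Likewise, the last term is a sum over the crossings $q$ of $\delta$ with $a$ that follow $p$. The sum of $w_\gamma\epsilon_p$ over all $p$ before $q$ is $\Gamma_P\cdot\delta_q^-=f(q)$. So the last term contributes $Y\cdot fa=-fa\cdot Y$.

Put $Z=X-fa$ and $Z'=Y+gb$. Since $fa\cdot gb=f(Q)g(Q)=-n_Pn_R$, we obtain
$$n_{PQR}=n_Pn_R-Z\cdot Z'. \tag{8}$$

**Step 2: $Z$ and $Z'$ are cycles.** Where $\gamma$ crosses $a$ with sign $\epsilon$, the coefficient of $X$ along $\gamma$ and the function $f$ along $a$ both jump by $w_\gamma\epsilon$. So $Z$ has no boundary there. Its boundary at $P$ has coefficient $\Gamma_P\cdot a=0$.

Where $\delta$ crosses $b$ with sign $\epsilon$, the coefficient of $Y$ jumps by $-w_\delta\epsilon$ and $g$ jumps by $w_\delta\epsilon$. The boundary of $Z'$ at $R$ has coefficient $-\Gamma_R\cdot b=0$.

**Step 3: their homology classes.** By the definition of $k$ and by (5),
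$$Z\cdot b=k(P,Q)-f(Q)=k(P,R),\qquad Z'\cdot a=k(R,Q)-g(Q)=k(R,P).$$

To find $Z\cdot a$, average the intersection numbers of $Z$ with nearby parallel circles on the two sides of $a$. These circles miss $fa$. A crossing at which $\gamma_q^-\cdot a$ goes from $m$ to $m+\epsilon$ contributes
$$w_\gamma\,\epsilon\left(m+\tfrac{\epsilon}{2}\right)=\tfrac12w_\gamma\left((m+\epsilon)^2-m^2\right).$$
Along $\gamma$ these terms telescope to $\frac12w_\gamma(\gamma\cdot a)^2$. Hence $Z\cdot a=\frac12H(a,a)$. In the same way, $Z'\cdot b=\frac12H(b,b)$.

For any two cycles on the torus, $Z\cdot Z'=(Z\cdot a)(Z'\cdot b)-(Z\cdot b)(Z'\cdot a)$. So (8) becomes
$$n_{PQR}=n_Pn_R+k(P,R)\,k(R,P)-\tfrac14H(a,a)H(b,b). \tag{9}$$

**Step 4: conclusion.** By (6), the sum of $k(P,R)$ and $k(R,P)$ is $H(a,b)$. To find their difference, note that by (5) and (6)
$$n_P=k(P,R)-k(P,Q),\qquad n_R=k(R,Q)-k(R,P),$$
$$n_Q=k(Q,P)-k(Q,R)=k(R,Q)-k(P,Q).$$
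Thus $k(P,R)-k(R,P)=n_P-n_Q+n_R$, and
$$4\,k(P,R)\,k(R,P)=H(a,b)^2-(n_P-n_Q+n_R)^2 .$$
Substituting this into (9) and using (2) gives
$$\Delta=4n_{PQR}-4n_Pn_R+(n_P-n_Q+n_R)^2 .$$
Expanding the square proves the theorem. ∎

## 6. An example

Let $L$ be the Clifford torus in $\mathbb CP^2$, with its standard complex and spin structures, and let $\rho\equiv1$. Take $P,Q,R$ in general position. By [Cho1], $\Gamma_x$ consists of three straight loops of weight $1$, with directions $(1,0)$, $(0,1)$ and $(-1,-1)$. Hence $H(a,a)=H(b,b)=2$, $H(a,b)=-1$ and $\Delta=-3$.

Only the third loop contributes to $k(x,y)$, which is therefore $0$ or $-1$. By (6) we have $k(P,R)k(R,P)=0$, so (9) reads $n_{PQR}=n_Pn_R-1$. It follows from (5) and (6) that $n_{PQR}=0$ if $k(P,Q)=k(Q,R)=k(R,P)$, and that $n_{PQR}=-1$ otherwise.

## Appendix A. Orientations

We verify that the boundary point $(\gamma,\delta,p)$ of $\mathcal N$ has sign $-\varepsilon_\gamma\varepsilon_\delta\epsilon_p$. Two properties of the orientations of [FOOO, Ch. 8] are used.

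1. On a stratum of two disks joined at a boundary point, the boundary orientation and the fiber product orientation differ by a sign depending only on the dimensions and the numbers of marked points [FOOO, Proposition 8.3.3].
2. For a product of Lagrangians with the product spin structure, the spaces of parametrized disks have the product orientation. This is immediate from the construction, which orients the determinant line by that of $TL$ and that of a complex linear operator.

Let $\mathcal M_j$ denote a space of disks with $j$ boundary marked points. For Maslov $2$ disks $\mathcal M_2\cong\mathcal M_1\times(0,1)$, and for Maslov $4$ disks $\widetilde{\mathcal M}\cong\mathcal M_3\cong\mathcal M_2\times(0,1)$. Each identification preserves orientation up to a sign fixed by the conventions. So by the first property the sign we want is $\kappa\,\varepsilon_\gamma\varepsilon_\delta\epsilon_p$, where $\kappa=\pm1$ is the same for all $M$, $L$ and $J$.

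With $\kappa$ left undetermined, the proof of Proposition 5.2.1 shows that $n_{PQR}$ is $\kappa$ times the right side of (7). That proof makes no use of the assumption $QH(L;\rho)\ne0$. We may therefore find $\kappa$ from the torus $S^1\times S^1\subset\mathbb C^2$, with the standard complex structure and $\rho\equiv1$. Take $P=(1,1)$, $Q=(\zeta,\zeta)$ and $R=(\zeta^2,\zeta^2)$, where $\zeta=e^{2\pi i/3}$.

The Maslov $4$ disks through $P$ and $R$ lie in $G\times G$, and the only one counted by $n_{PQR}$ is $z\mapsto(z,z)$. On $G\times G$ the map $\mathbf e$ is a product of two copies of the same map $G\to(S^1)^3$, followed by the permutation
$$(p,q,r,p',q',r')\mapsto(p,p',q,q',r,r').$$
This permutation is odd, so $n_{PQR}=-1$.

The Maslov $2$ disks form the families $G\times S^1$ and $S^1\times G$. Exchanging the two coordinates reverses the orientation of $L$. It also carries one family to the other reversing orientation, because both factors have odd dimension. Hence all the signs $\varepsilon$ are equal, and $\varepsilon_\gamma\varepsilon_\delta=1$.

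There are two paths $\gamma_p^-\delta_p^+$. The one that goes right and then up has $\epsilon_p=1$ and $\langle a,b\rangle=0$. The one that goes up and then right has $\epsilon_p=-1$ and $\langle a,b\rangle=-1$. So the right side of (7) equals $1$, and $\kappa=-1$. ∎
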